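\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\blue}{\hookrightarrow}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}

\title{The Typical Semidistributive Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic number of finite semidistributive lattices with $n$ join-irreducible elements, and we show that almost all of them are obtained from a Boolean lattice by doubling pairwise disjoint intervals.
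In particular, almost every finite semidistributive lattice is congruence uniform.
We also take up Barnard's realization problem for canonical join complexes.
Every graph is an induced subgraph of a canonical join graph, almost no graph is a canonical join graph, and recognizing these graphs is NP-complete.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A finite lattice $L$ is \newword{semidistributive} if each of its elements has a canonical join representation and a canonical meet representation.
The canonical join representations are the faces of a simplicial complex on the set $\Irr(L)$ of join-irreducible elements.
Barnard \cite{Ba} proved that this \newword{canonical join complex} is flag, so that it is determined by its one-skeleton, the \newword{canonical join graph}.
Her paper ends by asking which graphs arise in this way, and what must be added to the graph in order to recover the lattice.

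For distributive lattices the picture is complete.
Birkhoff's theorem identifies them with posets, their canonical join graphs are the incomparability graphs, and Gallai's theorem describes these graphs by forbidden induced subgraphs.
Kleitman and Rothschild \cite{KR} found the asymptotic number of posets and the shape of a typical one.
Reading, Speyer and Thomas \cite{RST} extended Birkhoff's theorem to semidistributive lattices.
In this paper we prove the semidistributive analogue of the Kleitman--Rothschild theorem, and we show that there is no analogue of Gallai's.

A \newword{labeled lattice on $[n]$} is a finite semidistributive lattice $L$ together with a bijection $[n]\to\Irr(L)$, considered up to label-preserving isomorphism.
Write $s_n$ for the number of labeled lattices on $[n]$, and $u_n$ for the number of isomorphism classes of semidistributive lattices with $n$ join-irreducible elements.
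Set
\[b_n=\sum_{k=0}^n\binom nk 3^{k(n-k)}.\]
Our main result is the following.

\begin{theorem}\label{main}
There is a constant $c>0$ such that
\[s_n=\bigl(1+O(2^{-cn})\bigr)\,b_n\qquad\text{and}\qquad u_n=\bigl(1+O(2^{-cn})\bigr)\,\frac{b_n}{n!}.\]
In both counts, all but a proportion $O(2^{-cn})$ of the lattices are obtained from a Boolean lattice by doubling a family of pairwise disjoint intervals.
\end{theorem}

Explicitly, $s_n\sim\theta_n\binom{n}{\lfloor n/2\rfloor}3^{n^2/4}$, where $\theta_n=\sum_{t\in\mathbb Z+n/2}3^{-t^2}\approx1.69$.
By comparison, there are $2^{(1/4+o(1))n^2}$ labeled distributive lattices \cite{KR}.

Recall that a lattice is \newword{congruence uniform} if it can be built from the one-element lattice by repeatedly doubling intervals.
This is strictly stronger than semidistributivity, and Theorem~\ref{main} says that the difference is asymptotically negligible.
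The theorem also answers Barnard's second question for almost every lattice.

\begin{corollary}\label{typical}
For almost every semidistributive lattice $L$ with $n$ join-irreducible elements, the following hold.
\begin{enumerate}
\item $L$ is congruence uniform and has $(1/2+o(1))n$ atoms.
\item In the canonical join graph $G$, the atoms form a clique, the remaining vertices form an independent set, and $(1/6+o(1))n^2$ edges are missing between the two.
\item $L$ is recovered from $G$ and the set of atoms by supplying one bit for each of these missing edges.
Almost all choices of the bits give distinct labeled lattices with canonical join graph $G$.
\end{enumerate}
\end{corollary}

We turn to the first question.
Each doubling creates one join-irreducible element, so a doubling sequence numbers the vertices of the canonical join graph.
Following \cite[Section~5]{Ba}, we write $\G_n$ for the set of graphs on $[n]$ that arise from congruence uniform lattices with this numbering.
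Computations for $n\le6$ reported there suggested that $\G=\bigcup_n\G_n$ might be closed under taking subgraphs.
Segovia \cite{Se} has since found an induced subcomplex of a canonical join complex that is not itself a canonical join complex.
The failure is as extensive as possible.

\begin{theorem}\label{graphs}
Every graph on $[n]$ is an induced subgraph, with its vertices in the given order, of a graph in $\G$.
On the other hand, the number $g_n$ of graphs on $[n]$ that are canonical join graphs of semidistributive lattices satisfies
\[2^{\lfloor n^2/3\rfloor}\le|\G_n|\le g_n\le 3^{(1/4+o(1))n^2}.\]
In particular, almost no graph is a canonical join graph.
\end{theorem}

\begin{theorem}\label{np}
Given a graph $G$ on $[n]$, each of the following questions is NP-complete.
\begin{enumerate}
\item Is $G$ the canonical join graph of a semidistributive lattice?
\item Is $G$ the canonical join graph of a congruence uniform lattice?
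\item Does $G$ belong to $\G_n$?
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{main} starts from the description in \cite{RST} of a semidistributive lattice by a pair of partial orders.
We then follow a strategy from graph enumeration: the regularity lemma gives an approximate structure, as in \cite{EFR}, and a second count removes the exceptions, as in \cite{KR,PS}.
The closest result of this kind is due to K\"uhn, Osthus, Townsend and Zhao \cite{KOTZ}, who count oriented graphs without transitive triangles and also use a Tur\'an problem with edge weight $\log_23$.
The passage to isomorphism classes is in the spirit of \cite{Pr}.

The new difficulty is that our class is not hereditary, and by Theorem~\ref{graphs} no graph is locally forbidden.
The saving comes instead from a recursion, Lemma~\ref{arrows}\ref{A3}, by which most of the two orders can be recomputed from the rest.

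\section{Motivation and Examples}\label{examples}

We first describe the lattices that will turn out to be extremal for our counting problems.
Suppose that $L$ is a finite semidistributive lattice.
For $v\in\Irr(L)$, write $v_*$ for the element covered by $v$, and $\kappa(v)$ for the largest element $a$ with $a\ge v_*$ and $a\not\ge v$.
The map $\kappa$ is a bijection from $\Irr(L)$ to the set of meet-irreducible elements \cite[Section~II.5]{FJN}.
Following \cite{RST}, for $u,v\in\Irr(L)$ we write
\[u\to v\quad\text{if}\quad u\not\le\kappa(v).\]
This relation is reflexive, and it determines $L$ (Lemma~\ref{arrows}).
When $u\ne v$ we call $u\to v$ an \newword{arrow}.
Two vertices are adjacent in the canonical join graph if and only if there is no arrow between them in either direction \cite[Theorem~5.12]{RST}.
We call the complement of the canonical join graph the \newword{conflict graph}.

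Day's doubling construction \cite{Day} has a simple effect on arrows.
We prove the following statement in Section~\ref{defs}.

\begin{proposition}\label{doubling}
Suppose that $A,B\subseteq\Irr(L)$, and that $a\to b$ fails for all $a\in A$ and $b\in B$.
Then $I=[\bigvee A,\bigwedge\kappa(B)]$ is an interval, and each interval of $L$ has this form.
Doubling $I$ adds one join-irreducible element $j$ and preserves the relation $\to$ among the old ones.
For each old join-irreducible element $y$,
\[j\to y\iff a\to y\text{ for some }a\in A,\qquad y\to j\iff y\to b\text{ for some }b\in B.\]
\end{proposition}

We refer to this operation as \newword{adding $j$ with the sets $(A,B)$}.

\begin{example}[Doubled Boolean lattices]\label{boolean}
Partition $[n]$ into sets $X$ and $Z$, and choose disjoint subsets $A_x,B_x\subseteq Z$ for each $x\in X$.
There are exactly $b_n$ ways to make these choices.
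Add the elements of $Z$ with the sets $(\emptyset,\emptyset)$, which produces the Boolean lattice of subsets of $Z$.
Then add each $x\in X$ with the sets $(A_x,B_x)$, which doubles the preimage of the Boolean interval $[A_x,Z\setminus B_x]$.
We call the result $L(A,B)$.
By Proposition~\ref{doubling}, there are no arrows within $Z$, and for distinct $x,x'\in X$ and $z\in Z$ we have
\begin{equation}\label{model}
\begin{gathered}
x\to z\iff z\in A_x,\qquad z\to x\iff z\in B_x,\\
x\to x'\iff A_x\cap B_{x'}\ne\emptyset.
\end{gathered}
\end{equation}
If each $A_x$ is nonempty, then $Z$ is the set of atoms.
In that case the labeled lattice determines all of the choices.
If $A_x\cap B_{x'}\neq\emptyset$, then the Boolean intervals for $x$ and $x'$ are disjoint.
\end{example}

\begin{example}[Arbitrary induced subgraphs]\label{universal}
Suppose that $H$ is a graph on an ordered set $X$.
In Example~\ref{boolean}, take $Z$ to be the edge set of $H$.
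For each edge $z=\{x,x'\}$ with $x<x'$, put $z$ in $A_x$ and in $B_{x'}$.
By \eqref{model}, the conflict graph of $L(A,B)$ induces $H$ on $X$.
The elements of $X$ can be added in the given order.
\end{example}

\begin{example}[Three layers]\label{three}
Suppose that $H$ is a graph with a proper coloring into classes $V_1,V_2,V_3$, and write $N(v)$ for the set of neighbors of $v$.
Add the elements of $V_1$ with $(\emptyset,\emptyset)$, then each $v\in V_2$ with $(N(v)\cap V_1,\emptyset)$, and then each $v\in V_3$ with $(N(v)\cap V_1,N(v)\cap V_2)$.
At each stage no arrow leaves $V_1$ and no arrow enters $V_2$.
Thus each step is allowed, and the resulting congruence uniform lattice has conflict graph $H$.
Its arrows form no directed cycle.
\end{example}

Example~\ref{three} offers two choices on each of $n^2/3$ pairs, and Example~\ref{boolean} offers three choices on each of $n^2/4$ pairs.
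The second number is larger, because $3^{1/4}>2^{1/3}$.
Our task is to show that nothing does better.

\section{Counting semidistributive lattices}\label{counting}

\subsection{Definitions}\label{defs}

For $u,v\in\Irr(L)$, write
\[u\red v\quad\text{if}\quad u\ge v,\qquad\qquad u\blue v\quad\text{if}\quad\kappa(u)\ge\kappa(v).\]
When $u\ne v$ we call these a \newword{red arrow} and a \newword{blue arrow}, and we refer to both as \newword{colored arrows}.
Passing to the dual lattice reverses all arrows and exchanges the two colors.
The next lemma comes from \cite{RST}, and we include its short proof.

\begin{lemma}\label{arrows}
Suppose that $L$ is a finite semidistributive lattice.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} The relations $\red$ and $\blue$ are partial orders, and $u\red v\blue u$ implies $u=v$.
\item\label{A2} We have $u\to w$ if and only if $u\red v\blue w$ for some $v$.
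\item\label{A3} We have $u\red v$ if and only if $u\to v$ and $u\red y$ for each $y\ne v$ with $v\red y$.
The dual statement holds for $\blue$.
\item\label{A4} The relation $\to$ determines $L$, and hence so do the colored arrows.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u>v$ and $\kappa(v)\ge\kappa(u)$, then $v\le u_*\le\kappa(u)\le\kappa(v)$, which is false.
This gives \ref{A1}.

If $u\red v\blue w$ and $u\le\kappa(w)$, then again $v\le\kappa(v)$.
Conversely, suppose that $u\not\le\kappa(w)$, and let $v\le u$ be minimal with $v\not\le\kappa(w)$.
Then $v$ is join-irreducible and $v_*\le\kappa(w)$, so $\kappa(w)\le\kappa(v)$.
This gives \ref{A2}.

The condition on $y$ in \ref{A3} says that $u\ge v_*$.
Under that condition, $u\ge v$ is equivalent to $u\not\le\kappa(v)$.

Finally, each element of $L$ is a meet of meet-irreducible elements, and is determined by the join-irreducible elements below it.
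So $L$ is isomorphic to the family of sets $\{u:u\not\to v\text{ for all }v\in B\}$, for $B\subseteq\Irr(L)$, ordered by containment.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{doubling}]
Write $p=\bigvee A$ and $q=\bigwedge\kappa(B)$.
The hypothesis says exactly that $p\le q$, and all pairs $p\le q$ occur.
The doubled lattice $L[I]$ is semidistributive, and it has a surjective homomorphism to $L$ whose fiber over $w\in I$ is $\{(w,0),(w,1)\}$ \cite[Section~4.3]{Ba}.
The other fibers are singletons.
Write $\underline w$ and $\overline w$ for the least and greatest elements of the fiber over $w$.

The join-irreducible elements of $L[I]$ are $j=(p,1)$ and the elements $\underline y$ for $y\in\Irr(L)$.
An element lies above $\underline y$ if and only if its image lies above $y$, and it follows that $\kappa(\underline y)=\overline{\kappa(y)}$.
The elements above $(p,0)$ but not above $j$ form the set $I\times0$, so $\kappa(j)=(q,0)$.
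Now $\underline y\le\overline w$ if and only if $y\le w$; also $j\le\overline w$ if and only if $p\le w$; and $\underline y\le(q,0)$ if and only if $y\le q$.
These three facts give the three assertions about arrows.
\end{proof}

We now make precise what it means to resemble Example~\ref{boolean}.
Suppose that $L$ is a labeled lattice on $[n]$, and that $X$ and $Z$ are disjoint subsets of $[n]$.
A red arrow from $X$ to $Z$, or a blue arrow from $Z$ to $X$, is \newword{expected}.
Any other colored arrow with both ends in $X\cup Z$ is a \newword{defect} of $(X,Z)$.
We say that $L$ is \newword{$\alpha$-bipartite} if there is a partition $[n]=X\sqcup Z$ satisfying:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $|X|,|Z|\ge(1/2-\alpha)n$.
\item\label{B2} There are at most $\alpha^2n^2/2$ defects.
\item\label{B3} Whenever $X_0\subseteq X$ and $Z_0\subseteq Z$ each have at least $\alpha n$ elements, there is a red arrow from $X_0$ to $Z_0$ and a blue arrow from $Z_0$ to $X_0$.
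\end{enumerate}

Throughout, $n$ is large in terms of all other parameters.
We write $o_\eps(1)$ for a quantity that tends to $0$ with $\eps$, and similarly $o_\alpha(1)$.
We often use the fact that a set of size $N$ has $2^{o_\eps(1)N}$ subsets of size $O(\eps N)$.

\subsection{The approximate structure}

In this subsection we prove the following.

\begin{proposition}\label{coarse}
For each $\alpha>0$ there is a $c>0$ such that at most $3^{n^2/4}2^{-cn^2}$ labeled lattices on $[n]$ fail to be $\alpha$-bipartite.
\end{proposition}

Fix $0<\eps<1/10$ and a labeled lattice $L$.
We apply Szemer\'edi's regularity lemma, in its form for colored directed graphs (see \cite{KS,AS}), to the colored arrows.
It gives a partition $[n]=V_1\sqcup\dots\sqcup V_k$ into parts whose sizes differ by at most one, where $k\ge1/\eps$ and $k$ is bounded in terms of $\eps$, such that all but $\eps k^2$ pairs $\{i,j\}$ are \newword{regular}.
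Regularity means that, for each color and each direction, the density of arrows between $V_i$ and $V_j$ changes by at most $\eps$ when we pass to subsets of relative size at least $\eps$.

We draw a \newword{red arc} $ij$ if $\{i,j\}$ is regular and the red arrows from $V_i$ to $V_j$ have density at least $3\eps$.
Blue arcs are defined in the same way, and an arc may have both colors.

\begin{lemma}\label{compose}
Suppose that $ij$ and $jl$ are arcs, where possibly $l=i$, and choose a color of each.
For all but a proportion $2\eps$ of the pairs $(u,w)\in V_i\times V_l$, there is a path $u,v,w$ with $v\in V_j$ whose two arrows have the chosen colors.
\end{lemma}

\begin{proof}
By regularity, all but $\eps|V_i|$ vertices $u$ send arrows of the first color to at least $\eps|V_j|$ vertices of $V_j$.
For each such $u$, all but $\eps|V_l|$ vertices $w$ receive an arrow of the second color from that set.
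\end{proof}

Together with \ref{A1}, the lemma has the following consequence.
\begin{equation}\label{nocycle}
\text{No directed cycle of two or three arcs has two arcs of the same color.}
\end{equation}
Indeed, two such arcs are consecutive, say $ij$ and $jl$, so that more than $1-3\eps$ of the pairs in $V_i\times V_l$ are related in that color.
If $l=i$, this contradicts antisymmetry.
Otherwise, the arc $li$ supplies a colored arrow in the opposite direction on one of these pairs, which \ref{A1} forbids.

An arc $il$ is \newword{implied} if there are arcs $ij$ and $jl$ colored red--red, blue--blue, or red--blue, in that order.
In this case Lemma~\ref{compose} and \ref{A2} give $u\to w$ for all but a proportion $2\eps$ of $V_i\times V_l$.
An arc that is not implied is \newword{free}.

Define a graph $R$ on $[k]$, in which $\{i,j\}$ is a \newword{light} edge if exactly one of $ij$ and $ji$ is a free arc, and a \newword{heavy} edge if both are.
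By \eqref{nocycle}, one arc of a heavy edge is red only and the other is blue only.
We call the tail of the red arc the \newword{upper end} of the edge, and its head the \newword{lower end}.
Write $\ell$ and $h$ for the numbers of light and heavy edges, and set $\lambda=\log_23$.
The partition, together with its regular pairs and its colored arcs, is the \newword{skeleton} of $L$.
There are $2^{O(n)}$ possible skeletons.

\begin{lemma}\label{encode}
At most $2^{((\ell+\lambda h)/k^2+o_\eps(1))n^2}$ labeled lattices have a given skeleton.
\end{lemma}

\begin{proof}
We record the following information about $L$.
\begin{enumerate}
\item A linear extension of each of the two partial orders.
\item All colored arrows within a part or across an irregular pair.
\item For each regular ordered pair $(i,j)$, the arrows from $V_i$ to $V_j$ of each color in which $ij$ is not an arc.
\item For each implied arc $ij$, the relation $\to$ on $V_i\times V_j$.
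\item For the free arc $ij$ of each light edge, the relation $\to$ on $V_i\times V_j$.
\item For each heavy edge with upper end $i$ and lower end $j$, and each $(u,v)\in V_i\times V_j$, whether $u\red v$, or $v\blue u$, or neither.
\end{enumerate}
The first four items have $2^{o_\eps(1)n^2}$ possibilities in total, because the sets in (3) and the complements of the sets in (4) have density at most $3\eps$.
Item (5) has two possibilities for each pair of vertices, and item (6) has three by \ref{A1}.

For each ordered pair $(u,v)$, the record tells us either whether $u\red v$ or whether $u\to v$.
We recover $\red$ by taking the elements $v$ from bottom to top in the recorded linear extension.
When we reach $v$, we know all red arrows into earlier elements.
In particular, we know the elements $y\neq v$ with $v\red y$, and \ref{A3} determines the remaining red arrows into $v$.
We recover $\blue$ dually, and \ref{A4} completes the proof.
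\end{proof}

\begin{lemma}\label{turan}
We have $\ell+\lambda h\le k^2/3+(\lambda-4/3)h$.
\end{lemma}

\begin{proof}
Consider a triangle in $R$.
Choose a free arc on each of its edges, and a color for each of these arcs.
By \eqref{nocycle}, the arcs do not form a cycle, so they are $ij$, $jl$ and $il$ for some ordering of the vertices.
Because $il$ is free, the color chosen for the first arc $ij$ is blue, and the color chosen for the second arc $jl$ is red.

It follows that no heavy edge lies in a triangle.
Indeed, choose free arcs on the other two edges.
If they form a directed path, then one arc of the heavy edge completes a cycle.
If they have a common tail, then the blue arc of the heavy edge is a second arc.
If they have a common head, then its red arc is a first arc.
Each of these is impossible.

It also follows that $R$ has no clique of size four.
Free arcs on such a clique would form a transitive tournament, say on $1<2<3<4$.
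The arc $23$ is second in the triangle $123$ and first in the triangle $234$, so no color can be chosen for it.

We finish with the method of Motzkin and Straus \cite{MS}; the inequality we need is a case of the localized Tur\'an theorem of \cite{Br,MT}.
Give light edges weight $3/2$ and heavy edges weight $2$.
For a probability vector $(p_i)$, let $f(p)$ be the sum of $p_ip_j$ times the weight of $\{i,j\}$, over all edges.
The function $f$ is affine when mass is moved between two nonadjacent vertices, so it attains its maximum on a clique.
On a single edge $f\le2/4$, and on a triangle $f\le(3/2)/3$.
Thus $f\le1/2$.
The uniform vector gives $\frac32\ell+2h\le k^2/2$, which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coarse}]
Choose $\eta$ small in terms of $\alpha$, and then $\eps$ small in terms of $\eta$.
Observe that $\lambda-4/3>1/4$.
If $h\le(1/4-\eta)k^2$, then Lemma~\ref{turan} gives $\ell+\lambda h\le(\lambda/4-\eta/4)k^2$.
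By Lemma~\ref{encode}, at most $3^{n^2/4}2^{-\eta n^2/5}$ lattices have such a skeleton.
It is therefore enough to show that $L$ is $\alpha$-bipartite when $h>(1/4-\eta)k^2$.

No vertex $j$ of $R$ is both a lower end and an upper end.
Otherwise there are red arcs $ij$ and $jl$, and blue arcs $lj$ and $ji$.
Lemma~\ref{compose} then gives distinct $u\in V_i$ and $w\in V_l$ with $u\red w\blue u$, contradicting \ref{A1}.

Let $X$ be the union of the parts indexed by upper ends, and let $Z$ be the union of the remaining parts.
Each heavy edge joins the two sides.
Since $h>(1/4-\eta)k^2$, each side has at least $(1/2-\sqrt\eta)k$ parts, and all but $\eta k^2$ of the pairs joining the two sides are heavy.
This gives \ref{B1}.

A set of size $\alpha n$ meets at least $\alpha k/2$ parts in subsets of relative size at least $\eps$.
As $\eta<\alpha^2/4$, the sets $X_0$ and $Z_0$ in \ref{B3} meet the two ends of some heavy edge in this way.
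Regularity now gives \ref{B3}.

Suppose that two vertices of $R$ on the same side have a common neighbor along heavy edges.
We claim that there is no arc between them.
If $i$ and $i'$ are upper ends with common lower end $j$, then a red arc $ii'$ would make $ij$ implied, and a blue arc $ii'$ would make $ji'$ implied.
If $j$ and $j'$ are lower ends with common upper end $i$, then a red arc $jj'$ would make $ij'$ implied, and a blue arc $jj'$ would make $ji$ implied.
This proves the claim.

All but $O(\eta k)$ vertices of $R$ are joined by heavy edges to more than half of the other side.
Hence the claim applies to all but $O(\eta k^2)$ pairs on the same side.
On those of these pairs that are regular, and on the heavy pairs, the defects have density $O(\eps)$.
The remaining pairs and the interiors of the parts contain $O(\eta+\eps)n^2$ pairs of vertices.
This gives \ref{B2}.
\end{proof}

\subsection{Exceptional vertices}

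From now on, $\alpha$ is a sufficiently small absolute constant.
We next isolate the vertices that meet many defects, and we show that they are very constrained.

\begin{lemma}\label{refine}
Suppose that $L$ is $\alpha$-bipartite.
Then there is a partition $[n]=X'\sqcup Z'\sqcup E$ with the following properties.
\begin{enumerate}
\item $|X'|,|Z'|\ge(1/2-2\alpha)n$ and $|E|\le\alpha n$.
\item Each vertex meets at most $8\alpha n$ defects of $(X',Z')$.
\item Each $v\in E$ is receiving or sending.
Here $v$ is \newword{receiving} if at most $4\alpha n$ colored arrows leave $v$, and $u\to v$ for all but $2\alpha n$ elements $u\in X'$.
It is \newword{sending} if at most $4\alpha n$ colored arrows enter $v$, and $v\to u$ for all but $2\alpha n$ elements $u\in X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X,Z)$ satisfy \ref{B1}--\ref{B3}.
Call a set \emph{large} if it has at least $\alpha n$ elements, and \emph{small} otherwise.
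A subset \emph{fills} $X$ if its complement in $X$ is small, and similarly for $Z$.
Such a subset is large.
Fix a vertex $v$, and consider the following sets of vertices $u\ne v$:
\[P=\{u\red v\},\qquad Q=\{v\red u\},\qquad S=\{u\blue v\},\qquad T=\{v\blue u\}.\]
Subscripts denote intersections with $X$ and $Z$.
Duality exchanges $P$ with $T$ and $Q$ with $S$, and it preserves \ref{B1}--\ref{B3}.
From \ref{B3}, \ref{A1} and \ref{A2} we obtain the following facts.
\begin{enumerate}[label=(\roman*)]
\item If $P_Z$ is large then $P_X$ fills $X$, because no red arrow goes from $X\setminus P_X$ to $P_Z$.
Similarly, if $T_Z$ is large then $T_X$ fills $X$; if $Q_X$ is large then $Q_Z$ fills $Z$; and if $S_X$ is large then $S_Z$ fills $Z$.
\item $P_X$ and $Q_Z$ are not both large, because no blue arrow goes from $Q_Z$ to $P_X$.
Dually, $T_X$ and $S_Z$ are not both large.
\item $P\cap T=Q\cap S=\emptyset$.
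\item If $P_Z$ or $S_Z$ is large, then $\{x\in X:x\to v\}$ fills $X$.
\end{enumerate}

Consider the condition that $P_Z$ is large, or $S_X$ is large, or both $P_X$ and $S_Z$ are large.
We claim that it forces $Q_Z$ and $T_X$ to be small.
In the first case $P_X$ fills $X$, so $Q_Z$ is small by (ii) and $T_X$ is small by (iii).
In the second case $S_Z$ fills $Z$, so $T_X$ is small by (ii) and $Q_Z$ is small by (iii).
The third case follows from (ii).
By (i), the sets $Q_X$ and $T_Z$ are then small as well, and in each case (iv) applies.
Thus at most $4\alpha n$ colored arrows leave $v$, and $x\to v$ for all but $\alpha n$ elements $x\in X$.
The dual condition has the dual consequence.
Let $E$ be the set of vertices satisfying one of the two conditions.

Suppose that $v\notin E$.
Then $P_Z,S_X,T_Z$ and $Q_X$ are small.
By (ii) and the two conditions, if one of $P_X,T_X$ is large, then both $Q_Z$ and $S_Z$ are small.
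So $v$ is \emph{$X$-like}, meaning that all eight sets except possibly $Q_Z$ and $S_Z$ are small, or $v$ is \emph{$Z$-like}, meaning that all except possibly $P_X$ and $T_X$ are small.

Put $v$ in $X'$ or $Z'$ accordingly, keeping it on its original side if it is of both kinds.
A vertex that changes sides or lies in $E$ meets at least $\alpha n$ defects of $(X,Z)$.
By \ref{B2}, there are at most $\alpha n$ such vertices, and (1) and (3) follow.
Each defect of $(X',Z')$ at $v$ comes from one of six small sets, or from a vertex that changed sides and lies in one of the other two sets.
This gives (2).
\end{proof}

For each $\alpha$-bipartite lattice we fix one such partition, and we drop the primes.
Write $e=|E|$.
We also fix a maximal matching in the graph of pairs that carry a defect of $(X,Z)$, and we write $m$ for its size.
A pair $\{x,z\}$ with $x\in X$ and $z\in Z$ is a \newword{cell}.
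By \ref{A1}, a cell has three possible states: $x\red z$, or $z\blue x$, or neither.
We call the array of these states the \newword{matrix} of $L$.

\begin{lemma}\label{decode}
Fix the partition, the defects and the matrix.
At most $2^{(1/2+o_\alpha(1))ne}$ labeled lattices have these data.
\end{lemma}

\begin{proof}
Record all colored arrows within $E$, and designate each $v\in E$ as receiving or sending.
For a receiving vertex, record the colored arrows leaving $v$ and the set $\{u:u\to v\}$.
For a sending vertex, record the dual information.
Since the complement of $X$ has at most $(1/2+2\alpha)n$ elements, Lemma~\ref{refine} bounds the number of records as claimed.

It remains to recover the red arrows, the blue ones being dual.
We know $\red$ on $E$ and on $X\cup Z$.
Suppose that $u\notin E$ and that $v$ is receiving.
We know whether $u\to v$, and we know the elements $y\ne v$ with $v\red y$.
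For each such $y$, either we know whether $u\red y$, or $y$ is a receiving vertex below $v$.
By \ref{A3} and induction on the order on $E$, we determine whether $u\red v$.
We now know all red arrows that leave vertices outside $E$.

Suppose next that $v$ is sending and $u\notin E$.
We know whether $v\to u$, and we know the elements $y\ne u$ with $u\red y$.
By \ref{A3} and induction on the order on $X\cup Z$, we determine whether $v\red u$.
All red arrows are now known.
\end{proof}

\begin{lemma}\label{matrix}
Fix the partition and the defects.
\begin{enumerate}
\item At most $3^{|X||Z|}(8/9)^{mn/9}$ matrices occur.
\item Suppose that $\sigma$ is a permutation of $[n]$ that moves exactly $s\ge4e$ points.
At most $3^{|X||Z|-sn/32}$ matrices occur among the lattices for which $\sigma$ preserves the colored arrows.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $|X|,|Z|\ge n/3$.
Among the $m$ matched pairs, at least $m/3$ lie within $X$, or at least $m/3$ lie within $Z$, or at least $m/3$ are cells.

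Suppose that $x\red x'$ is a defect within $X$.
For each $z\in Z$, we cannot have $x'\red z$ without $x\red z$.
So at most eight of the nine joint states of the cells $\{x,z\}$ and $\{x',z\}$ occur.
The same holds for a defect $x\blue x'$, since $z\blue x$ then implies $z\blue x'$.
Each matched pair within $X$ therefore contributes a factor of $(8/9)^{|Z|}$, and distinct pairs involve distinct cells.
Pairs within $Z$ are handled in the same way, with a factor of $(8/9)^{|X|}$.

Suppose that $z\red x$ is a defect.
Each expected arrow $x\red z'$ then produces a defect $z\red z'$, so there are at most $8\alpha n$ of them.
The cells containing $x$ thus have at most $2^{|Z|+o_\alpha(1)n}\le3^{|Z|}(8/9)^{|Z|}$ joint states.
A defect $x\blue z$ is dual.
This proves (1).

For (2), let $C$ be the set of cells that $\sigma$ sends to a different pair within $X\cup Z$.
At least $s-2e\ge s/2$ vertices $v\notin E$ have $\sigma v\notin E\cup\{v\}$.
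Each of them lies in at least $n/3-e-1\ge n/4$ cells of $C$, so $|C|\ge sn/16$.
The state of a cell in $C$ is determined by the colored arrows on its image.
Since $\sigma$ is injective on pairs, these dependencies form disjoint paths and cycles, and each cycle has length at least two.
Discard one cell from each cycle.
At least $|C|/2$ cells remain, and their states are determined by the defects and the states of the other cells.
\end{proof}

\subsection{Proof of the main theorem}

We now assemble the estimates.

\begin{proposition}\label{fine}
At most $b_n2^{-(e+m)n/100}$ of the $\alpha$-bipartite lattices have given parameters $e$ and $m$.
If $\sigma$ moves exactly $s\ge4(e+m)$ points, then at most $b_n2^{-sn/100}$ of them admit $\sigma$ as an automorphism.
\end{proposition}

\begin{proof}
The number $b_N$ is the sum of $3^{|X||Z|}$ over all ordered partitions $[N]=X\sqcup Z$.
Placing one more element on the smaller side shows that $b_{N+1}\ge3^{N/2}b_N$.
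Hence the sum of $3^{|X||Z|}$ over all partitions $[n]=X\sqcup Z\sqcup E$ with $|E|=e\le\alpha n$ is
\[\binom ne b_{n-e}\le b_n\bigl(n\,3^{-(1-\alpha)n/2}\bigr)^e.\]
Because $\lambda/2>3/4$, multiplying by the bound in Lemma~\ref{decode} leaves at most $b_n2^{-en/4}$.

Each defect meets one of the $2m$ matched vertices, and each of these meets at most $8\alpha n$ defects.
So there are $2^{o_\alpha(1)mn}$ possible sets of defects.
We have $(8/9)^{1/9}<2^{-1/60}$ and $3^{-1/32}<2^{-1/25}$.
The two statements now follow from the two parts of Lemma~\ref{matrix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We let $c$ denote a positive constant, which may decrease from line to line.
Since $b_n\ge3^{(n^2-1)/4}$, Propositions~\ref{coarse} and~\ref{fine} show that all but $O(b_n2^{-cn})$ labeled lattices are $\alpha$-bipartite with $e=m=0$.
For such a lattice, put $A_x=\{z:x\red z\}$ and $B_x=\{z:z\blue x\}$.
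There are no other colored arrows, so \ref{A2} shows that the arrows are given by \eqref{model}.
By \ref{A4}, the lattice is $L(A,B)$.
In particular, $s_n\le(1+O(2^{-cn}))b_n$.

Now choose one of the $b_n$ data sets in Example~\ref{boolean} uniformly at random.
The probability that $|Z|<n/3$ is at most $2^n3^{2n^2/9}/b_n$, which is negligible.
Given the partition, the cells are independent and uniform.
So $A_x$ is empty with probability $(2/3)^{|Z|}$, and $A_x\cap B_{x'}$ is empty with probability $(8/9)^{|Z|}$ when $x\ne x'$.
With probability $1-O(2^{-cn})$, none of these sets is empty.
By Example~\ref{boolean}, such data give distinct labeled lattices, and the doubled intervals are pairwise disjoint.
This proves both assertions for labeled lattices.

The automorphisms of a labeled lattice $L$ are the permutations of $[n]$ that preserve the colored arrows, and $n!\,u_n=\sum_L|\Aut L|$.
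To obtain both assertions for isomorphism classes, it is enough to show that there are $O(b_n2^{-cn})$ pairs $(L,\sigma)$ in which $\sigma$ is a nontrivial automorphism of $L$.
Lattices that are not $\alpha$-bipartite contribute at most $n!\,3^{n^2/4}2^{-cn^2}$ pairs.
At most $n^s$ permutations move exactly $s$ points.
By Proposition~\ref{fine}, the remaining pairs with given $e$, $m$ and $s\ge1$ number at most
\[n^{4(e+m)}b_n2^{-(e+m)n/100}\quad\text{if }s<4(e+m),\qquad n^sb_n2^{-sn/100}\quad\text{otherwise}.\]
In the first case $e+m\ge1$.
Summing over $e$, $m$ and $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{typical}]
By the preceding proof, we may work with $L(A,B)$ for uniformly random data.
Put $N_x=A_x\cup B_x$.
With probability tending to $1$, we have $|Z|=(1/2+o(1))n$, each $A_x$ is nonempty, and there is an arrow between any two elements of $X$.
By the Chernoff bound, we may also assume that $\sum_x|N_x|=(1/6+o(1))n^2$, and that $|N_x\cap N_{x'}|\ge n/10$ for all $x,x'\in X$.
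Now \eqref{model} gives (1) and (2).

The graph records the sets $N_x$, and the missing information is the splitting of each $N_x$ into $A_x$ and $B_x$.
Choose a new splitting at random.
A given set $A_x$ becomes empty, or a given pair in $X$ loses its arrows, with probability at most $2^{-n/10}$.
So almost all splittings give distinct labeled lattices with the same graph, which is (3).
\end{proof}

The same estimates count the lattices whose arrows form no directed cycle.
These are the extremal semidistributive lattices (see \cite{RST}).

\begin{corollary}\label{acyclic}
There are $2^{(1/3+o(1))n^2}$ labeled lattices on $[n]$ whose arrows form no directed cycle.
\end{corollary}

\begin{proof}
Example~\ref{three} gives the lower bound.
A heavy edge with upper end $i$ would give $u\to w$ for all but a proportion $2\eps$ of $V_i\times V_i$, and hence a cycle of length two.
So $h=0$, and Lemmas~\ref{encode} and~\ref{turan} give the upper bound.
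\end{proof}

\section{Realizing graphs}\label{realizing}

\subsection{Unordered graphs}

We begin with the count.

\begin{proof}[Proof of Theorem~\ref{graphs}]
The first statement is Example~\ref{universal}.
Divide $[n]$ into three consecutive blocks of nearly equal size.
There are $2^{\lfloor n^2/3\rfloor}$ graphs in which the blocks are independent sets, and their complements lie in $\G_n$ by Example~\ref{three}.
Finally, $g_n\le s_n$, and $3^{1/4}<2^{1/2}$.
\end{proof}

For complexes in which each three vertices span at least one edge, the realization problem has an exact solution.

\begin{proposition}\label{coloring}
Suppose that $H$ is a triangle-free graph.
The following are equivalent:
\begin{enumerate}
\item $H$ is the conflict graph of a semidistributive lattice.
\item $H$ is the conflict graph of a congruence uniform lattice.
\item $H$ is $3$-colorable.
\end{enumerate}
\end{proposition}

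\begin{proof}
Example~\ref{three} shows that (3) implies (2), and (2) implies (1).
Assume (1), and consider an arrow $u\to w$.
The element $v$ in \ref{A2} is equal to $u$ or $w$, because otherwise $\{u,v,w\}$ is a triangle.
So each arrow is colored.

Suppose that $u\red w$ is a red arrow and $w\to t$ is an arrow.
Then $t\ne u$ by \ref{A1}, and $u\to t$ by \ref{A2}, so we obtain a triangle.
Thus the head of each red arrow is a sink.
Dually, the tail of each blue arrow is a source.
The sources, the remaining sinks, and all other vertices now form three independent sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{np}, parts (1) and (2)]
Deciding whether a triangle-free graph is $3$-colorable is NP-complete \cite{MP}.
By Proposition~\ref{coloring}, both problems are NP-hard.

For (2), an ordering of the vertices and the sets $(A,B)$ used at each step form a certificate, which we check with Proposition~\ref{doubling}.
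For (1), the relation $\to$ is a certificate.
Indeed, given a reflexive relation $\to$ on a finite set, define $u\red v$ to mean that $v\to w$ implies $u\to w$ for all $w$, and $u\blue v$ to mean that $w\to u$ implies $w\to v$ for all $w$.
By \cite[Theorem~1.2]{RST}, the relation $\to$ comes from a semidistributive lattice if and only if \ref{A1} and \ref{A2} hold.
This can be checked in polynomial time.
\end{proof}

\subsection{Ordered graphs}

When the order of the doublings is prescribed, we need a different reduction.
An instance of the \newword{signing problem} consists of a graph $K$ on a set $X$, a set $Z$, and a subset $N_x\subseteq Z$ for each $x\in X$.
A solution gives a sign to each pair $(x,z)$ with $z\in N_x$, so that $x$ and $x'$ are adjacent in $K$ if and only if they have opposite signs at some $z\in N_x\cap N_{x'}$.

\begin{lemma}\label{signing}
The signing problem is NP-hard.
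\end{lemma}

\begin{proof}
Consider a $3$-SAT formula in which no clause repeats a variable, and begin with $Z$ equal to its set of variables.
For each variable $z$, take vertices $r_z,t_z,f_z$, each with the set $\{z\}$.
For each clause $C$, take vertices $c_C,c'_C$, each with the set of variables of $C$.

The nonedges of $K$ are the following pairs, where $z$ is a variable of $C$: the pair $\{c'_C,r_z\}$, the pair $\{c_C,t_z\}$ if $z$ occurs positively, and the pair $\{c_C,f_z\}$ if $z$ occurs negatively.
All other pairs are edges.
For each edge other than the edges $\{t_z,f_z\}$ and $\{c_C,c'_C\}$, add to $Z$ a new element that belongs only to the sets of its two ends.
These edges can always be satisfied, so they impose no condition.

The remaining conditions say that $t_z$ and $f_z$ have opposite signs at $z$, that the signs of $c_C$ and $c'_C$ are copied along the nonedges, and that $c_C$ and $c'_C$ differ at some variable.
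Declare $z$ to be true when $t_z$ and $r_z$ have opposite signs at $z$.
Then $c_C$ and $c'_C$ differ at $z$ exactly when the corresponding literal is true.
So the instance has a solution if and only if the formula is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{np}, part (3)]
The sets $(A,B)$ again form a certificate.
Given an instance of the signing problem, we construct an ordered graph $H$.
First come the elements of $Z$, with no edges among them.
Next, for each $x\in X$, comes a path $p_x,q_x,r_x,s_x$ on four new vertices, listed in the order $q_x,r_x,p_x,s_x$.
Last come the elements $x\in X$, where $x$ is adjacent to $p_x$, to $s_x$, to the elements of $N_x$, and to its neighbors in $K$.
We claim that the complement of $H$ lies in $\G$ if and only if the instance has a solution.

Suppose that there is a solution, and write $N_x^+$ and $N_x^-$ for the two sign classes in $N_x$.
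Add the elements of $Z$ and each $q_x$ with $(\emptyset,\emptyset)$.
Add $r_x$ and $p_x$ with $(\emptyset,\{q_x\})$, and add $s_x$ with $(\{r_x\},\emptyset)$.
Finally, add $x$ with $(N_x^+\cup\{p_x\},N_x^-\cup\{s_x\})$.
By Proposition~\ref{doubling}, the conflict graph is $H$.

Conversely, suppose that $H$ is realized by adding each vertex $v$ with sets $(A_v,B_v)$.
These sets are disjoint, and they consist of earlier neighbors of $v$.
Fix $x\in X$, and omit it from the subscripts on its path.
There is exactly one arrow between $q$ and $r$, and we may assume by duality that it is $q\to r$.
Since $p$ is not adjacent to $r$, we have $q\notin A_p$, so the only arrow between $p$ and $q$ is $q\to p$.
Similarly, the only arrow between $r$ and $s$ is $s\to r$.
An arrow $p\to x$ would require $p\in B_x$, which would make $x$ adjacent to $q$.
Thus $x\to p$, and similarly $s\to x$.

So $x$ has both an outgoing and an incoming arrow on its own path.
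No other $x'\in X$ is adjacent to that path, and Proposition~\ref{doubling} implies that $x\notin A_{x'}\cup B_{x'}$.
Therefore $A_x\cup B_x\subseteq N_x\cup\{p_x,s_x\}$ for each $x\in X$.
It follows that the arrows within $X\cup Z$ are given by \eqref{model}, applied to the sets $A_x\cap Z$ and $B_x\cap Z$.
These two sets partition $N_x$, and they are the sign classes of a solution.
\end{proof}

\section{Discussion and open problems}

A typical lattice need not have a typical graph.
The lattices in Theorem~\ref{main} have only $2^{(1/4+o(1))n^2}$ canonical join graphs among them, far fewer than the graphs in Example~\ref{three}.
By Corollary~\ref{acyclic}, the lower bound in Theorem~\ref{graphs} has the correct exponent for extremal lattices.
We have not determined the exponent in general.

\begin{question}
Is $g_n=2^{(1/3+o(1))n^2}$?
Is almost every canonical join graph the complement of a $3$-colorable graph?
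\end{question}

We have measured a lattice by its number of join-irreducible elements, which is the natural parameter for the canonical join complex.
Counting by the number of elements is a different problem; see \cite{He} for recent exact counts of distributive and modular lattices.

\begin{question}
How many semidistributive lattices have $N$ elements?
Are almost all of them congruence uniform?
\end{question}

\end{document}
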